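\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Lm}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\h}{\mathfrak h}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Classical simulation on the kinetic time scale]{On the classical simulation of weakly interacting fermions on the kinetic time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

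\begin{abstract}
A basic problem in quantum simulation is to determine for how long a classical computer can follow a weakly interacting Fermi gas. Majorana propagation evolves an observable and discards all monomials of degree above a cutoff $\ell$. For coupling $\lambda$, the guarantees known to us stop at times $O(\lambda^{-1})$, long before the \emph{kinetic time} $\lambda^{-2}$ at which collisions set in.

\medskip

We determine the time horizon of this method for fermions on $\Z^d$, $d\geq2$, with nearest-neighbor hopping and a translation invariant, number conserving, finite range quartic interaction. This includes the two-dimensional Hubbard model. For every $\tau$ and all small $\lambda$, the cutoff $\ell=e^{O(1+\tau)}\log(2/\delta)$ gives error at most $\delta$ in the normalized Frobenius norm up to time $\tau\lambda^{-2}$. Hence, at fixed accuracy, any fixed number of kinetic times can be simulated in polynomial time. For the Hubbard model we show that no method can avoid a degree exponential in $\tau$. Up to time $\lambda^{-2+\varepsilon}$, a bounded cutoff achieves any prescribed power of $\lambda$ as accuracy.
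\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Operator truncation} is a general strategy for computing quantum many-body dynamics. One evolves an observable in the Heisenberg picture and keeps only its simple components. For fermions, simplicity is measured by the degree in the Majorana operators, which free dynamics preserves. The resulting algorithm is called \emph{Majorana propagation} \cite{Miller,DNC}. It serves as a classical benchmark for quantum simulations of the two-dimensional Hubbard model \cite{Alam}, and related schemes are used to compute transport coefficients at weak coupling \cite{LRPK,Kuo}.

The mathematical question is for how long such a truncation remains accurate. Facelli, Fawzi and Fawzi \cite{FFF} gave the first guarantee. For sparse Hamiltonians with coupling $\lambda$, they proved convergence in the normalized Frobenius norm up to times of order $\log(1/\lambda)$. Zhao, Marvian and Tong \cite{ZMT} gave algorithms based on the interaction picture, and Acu\~na Flores, Henheik, Lemm and Toniolo \cite{AHLT} compared the interacting and free dynamics by Lieb--Robinson bounds. As far as we know, no guarantee reaches beyond $\lambda t=O(1)$, which is the natural limit of arguments that estimate the interaction one time at a time.

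Fermi's golden rule, however, puts relaxation and transport at the much longer time $\lambda^{-2}$, and the degree is predicted to grow on that same scale \cite{AFI}. There are rigorous results on particular correlation functions at this scale, due to Lukkarinen and Spohn \cite{LS} for the lattice Schr\"odinger equation at short kinetic times, and to Madsen, Nam, Spohn and Tran \cite{MNST} for the Fermi gas. The truncation problem asks instead for control of the whole evolved operator. We obtain such control for an arbitrary number of kinetic times.

\medskip

Let $c_{x,\sigma}$, with $x\in\Z^d$ and $1\leq\sigma\leq m$, be fermionic annihilation operators. The Majorana operators $\gamma_\alpha$ at the site $x$ are $c_{x,\sigma}+c_{x,\sigma}^*$ and $i(c_{x,\sigma}^*-c_{x,\sigma})$. For a finite set $X$ of indices, $\gamma_X$ is their ordered product; its \emph{degree} is $|X|$ and its \emph{diameter} is that of the underlying set of sites. Fix $r\geq1$, let $0<\lambda\leq1$, and consider
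\begin{equation}\label{ham}
H=H_0+\lambda V,\qquad H_0=-\sum_{\sigma}\sum_{|x-y|=1}c_{x,\sigma}^*c_{y,\sigma},\qquad V=\sum_{|X|=4,\ \operatorname{diam}X\leq r}v_X\gamma_X,
\end{equation}
where $v_X\in[-1,1]$. We call $V$ \emph{homogeneous} if it is invariant under translations and under $c\mapsto e^{i\theta}c$. The main example is the Hubbard model,
\[
m=2,\qquad V=\sum_x\big(c_{x,1}^*c_{x,1}-\tfrac12\big)\big(c_{x,2}^*c_{x,2}-\tfrac12\big).
\]

Let $\tr$ be the normalized trace and $\|A\|^2=\tr(A^*A)$. The monomials $\gamma_X$ are an orthonormal basis of the resulting Hilbert space $\F$. Let $P_n$ and $P_{\leq n}$ be the projections onto the subspaces $\F_n$ and $\F_{\leq n}$ of degree $n$ and of degree at most $n$. With $\Lm=i[H,\cdot\,]$, the exact and truncated evolutions of $A\in\F_{\leq\ell}$ are
\begin{equation}\label{MP}
A(t)=e^{t\Lm}A,\qquad A_\ell(t)=\exp\big(tP_{\leq\ell}\Lm P_{\leq\ell}\big)A.
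\end{equation}
The second is Majorana propagation with vanishing time step. As in \cite{FFF}, the error is measured by $\|A(t)-A_\ell(t)\|$. This bounds the root mean square error of expectation values in a uniformly random occupation-number state. It also bounds the error in all infinite-temperature correlations $\tr(Q^*A(t))$ with $\|Q\|=1$.

\subsection{Statement of the results}

Throughout the paper $d\geq2$, and $C$ depends only on $(d,m,r)$. For $n_0\geq1$, let $\A(n_0)$ be the set of $A\in\F_{\leq n_0}$ with $\|A\|=1$ whose monomials of degree at least three have diameter at most $r$. It contains all normalized linear and quadratic observables, local or not. For suitable $n_0$ and $r$ it also contains any given local observable and the normalized sums of its translates.

\begin{thm}\label{thm1}
Let $V$ be homogeneous. For every $\tau>0$ and $\ell\geq n_0$ there is $\lambda_0>0$ such that, for all $\lambda\leq\lambda_0$ and $A\in\A(n_0)$,
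\begin{equation}\label{main}
\sup_{0\leq t\leq\tau\lambda^{-2}}\|A(t)-A_\ell(t)\|\leq C(1+\tau)\,\ell^4\exp\Big(\frac{n_0-\ell e^{-C\tau}}4\Big).
\end{equation}
\end{thm}

Before the kinetic time the convergence is much faster, and no symmetry is needed.

\begin{thm}\label{thm2}
For any $V$ as in \eqref{ham}, any $A\in\F_{\leq n_0}$ with $\|A\|=1$, and all $\ell\geq n_0$ and $t\geq0$,
\[
\|A(t)-A_\ell(t)\|\leq\ell^2\big(C\ell^2\lambda\sqrt t\,\big)^{1+\lfloor(\ell-n_0)/2\rfloor}.
\]
\end{thm}

The time scale in Theorem \ref{thm1} and the exponential dependence of the cutoff on $\tau$ are both optimal.

\begin{thm}\label{thm3}
For the Hubbard model there is $c=c(d)>0$ with the following property. Let $\tau>0$, let $\lambda$ be small depending on $\tau$, and let $A\in\F_1$ have norm one. Then every operator of degree at most $\frac12e^{c\tau}$ is at distance at least $\frac12$ from $A(\tau\lambda^{-2})$.
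\end{thm}

\begin{cor}\label{cor}
Suppose that $A$ involves $N$ sites.
\begin{enumerate}
\item Let $V$ be homogeneous, and fix $\tau>0$, $\delta\in(0,1)$ and $n_0$. There is $\ell_0$ such that $\|A(t)-A_\ell(t)\|\leq\delta$ for all $\ell\geq\ell_0$, $\lambda\in(0,1]$, $0\leq t\leq\tau\lambda^{-2}$ and $A\in\A(n_0)$. For small $\lambda$ one can take $\ell_0=Ce^{C\tau}(n_0+\log(2/\delta))$. In particular, a classical algorithm computes $A(t)$ within $2\delta$ in time polynomial in $N$ and $t$.
\item Let $V$ be arbitrary, and fix $\varepsilon,p>0$ and $n_0$. For small $\lambda$, $0\leq t\leq\lambda^{-2+\varepsilon}$ and $A\in\F_{\leq n_0}$ of norm one, a classical algorithm computes $A(t)$ within $\lambda^p$ in time polynomial in $N$ and $1/\lambda$.
\end{enumerate}
\end{cor}

\begin{rem}[Scope]
Unlike the result of \cite{FFF}, ours use the dispersion of the specific $H_0$ in \eqref{ham}. We make no claim for $d=1$ or for worst-case initial states, and we do not estimate $\lambda_0$. A chemical potential may be added when $V$ is homogeneous, since its flow commutes with $\Lm$ and $P_{\leq\ell}$.
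\end{rem}

\subsection{Ideas of the proof}

\subsubsection{The gain from dispersion}
We view $\F$ as a Fock space, so that a monomial of degree $n$ consists of $n$ ``particles''. They move freely under $H_0$, while $V$ splits one particle into three or merges three nearby particles into one. Three free particles spend only a bounded total time close together. In other words, restriction to a triple diagonal is smooth in the sense of Kato \cite{Kato}. Each Duhamel iteration then costs $\lambda\sqrt t$ rather than $\lambda t$. This is the power counting that Deng and Hani \cite{DH} established to all orders, under certain scaling laws, for the Schr\"odinger equation with random data. For disjoint triples we use a device of Iorio and O'Carroll \cite{IO}. Triples sharing one particle need a weighted version of it, because the sup norm of the propagator is not integrable in time for $d=2,3$.

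\subsubsection{Backflow}
The discarded part of the operator can return to low degree; see the discussion of ``backflow'' in \cite{RKP}. We bound the merging term at degree $n$ by a power of $n$, for \emph{every} solution of the exact equation. As in \cite{EY,LS}, the only nonperturbative input is conservation of a norm. The truncation error is then controlled by the weight that the truncated solution puts on its top two degrees.

\subsubsection{A linear splitting rate}
The smoothing estimate alone lets particles split at a total rate $\lambda^2n^4$, which would not exclude infinite degree after a finite kinetic time. We prove that the true rate is $O(\lambda^2n)$. The main point is that asymptotically no three particles meet unless they were just created together. This is a one-sided chaos property of the kind used by Lanford \cite{Lanford}. It reduces the merging term to a one-body operator and a short range two-body operator. A particle typically has at most one close neighbor, so both are $O(n)$. Exponential weights in the degree, as in Lucas \cite{Lucas}, finish the proof.

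\subsection{Organization of the paper}
Section \ref{sec2} sets up the Fock space equation and states the main estimates, which are proved in Section \ref{sec3}. The theorems are deduced in Section \ref{sec4}. Section \ref{sec5} contains the oscillatory integral estimates.

\subsection{Notations}
We write $\la t\ra=(1+t^2)^{1/2}$ and $|x|=\sum_j|x_j|$. Constants in $\lesssim$ depend on $(d,m,r)$ and on any parameters shown as subscripts. Momentum integrals use normalized Lebesgue measure on the torus, and
\[
\omega(k)=2\sum_{j=1}^d\cos k_j,\qquad G(t,x)=\int e^{ik\cdot x+it\omega(k)}\,dk.
\]
Convolution with $G(t,\cdot)$ is a unitary group, denoted by $u_t$. Operators on $\F$ act componentwise on $\F$-valued sequences.

\section{The Fock space equation and its truncation}\label{sec2}

\subsection{First reductions}
Identify $\F$ with the fermionic Fock space over $\h=\F_1$, with $\gamma_X$ as the wedge product of its factors. Left multiplication by $\gamma_\alpha$ is then $a_\alpha^*+a_\alpha$, where $a_\alpha$ is the annihilation operator on $\F$. For even $|X|$, the commutator $[\gamma_X,\gamma_Y]$ equals $2\gamma_X\gamma_Y$ if $|X\cap Y|$ is odd, and vanishes otherwise. So $[\gamma_X,\cdot\,]$ is twice the sum of those terms of $\prod_{\alpha\in X}(a_\alpha^*+a_\alpha)$ that have an odd number of annihilators. It follows that $i[H_0,\cdot\,]$ is a one-body operator, and that
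\[
i[V,\cdot\,]=L_+-L_+^*,
\]
where $L_+$ is a sum of terms $a^*a^*a^*a$.

From now on we use the orthonormal basis of $\h$ given by
\[
e_{x,\sigma}=\sqrt2\,c_{x,\sigma},\qquad e_{x,m+\sigma}=\sqrt2\,(-1)^{|x|}c_{x,\sigma}^*,
\]
with annihilators $a_{x,\nu}$. We call $\nu\in\{1,\dots,2m\}$ the flavor. Since $i[H_0,e_{x,\nu}]=i\sum_{|y-x|=1}e_{y,\nu}$ for every flavor, the free flow $\U_t$ acts on $\F_n$ as $u_t^{\otimes n}$. Setting $a_{x,\nu}(t)=\U_t^{-1}a_{x,\nu}\U_t$, we have
\begin{equation}\label{car}
\{a_{y,\nu}(t),a_{x,\nu'}(s)^*\}=\delta_{\nu\nu'}G(t-s,y-x).
\end{equation}
In this basis
\[
L_+=\sum_{x,\mu}v_\mu(x)\,b_\mu(x)^*a_\mu(x),\qquad|v_\mu(x)|\lesssim1.
\]
Here $\mu$ runs over a finite set, $a_\mu(x)$ is an annihilator at $x$, and $b_\mu(x)$ is a product of three annihilators at fixed offsets from $x$.

If $V$ is homogeneous, then $L_+$ conserves the number of particles of type $c$ minus the number of type $c^*$. Each of its terms therefore contains one or three operators of type $c^*$, and
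\begin{equation}\label{stag}
v_\mu(x)=(-1)^{|x|}v_\mu(0).
\end{equation}

Define maps from $\F$ to $\F$-valued sequences by
\[
B(t)f=\big(b_\mu(x,t)f\big)_{x,\mu},\qquad E(t)f=\big(v_\mu(x)a_\mu(x,t)f\big)_{x,\mu},
\]
where the argument $t$ denotes conjugation by $\U_t$. Annihilators have norm one and $\sum_\alpha a_\alpha^*a_\alpha$ is the degree. Hence both maps have norm $\lesssim\sqrt n$ on $\F_{\leq n}$, and $\Lm$ has norm $\lesssim n$ there, as also shown in \cite{FFF}. The function $f(t)=\U_t^{-1}A_\ell(t)$ solves
\begin{equation}\label{eqn}
\partial_tf=\lambda B(t)^*E(t)f^--\lambda E(t)^*B(t)f,\qquad f^-:=P_{\leq\ell-2}f,
\end{equation}
and this flow is unitary on $\F_{\leq\ell}$.

The exact evolution is the case $\ell=\infty$, with $f^-=f$. Indeed, the infinite volume dynamics exists \cite{NSY} and preserves $\tr$, so it is unitary on $\F$. For local $Q$ we have $\partial_t\la Q,A(t)\ra=-\la\Lm Q,A(t)\ra$. Since $\Lm$ is bounded on each $\F_{\leq n}$, every $P_{\leq n}f$ is $C^1$ and \eqref{eqn} holds degree by degree.

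\subsection{Traces and collision operators}
Let
\[
D_p(t)f=\big(a_{\alpha_1}(t)\cdots a_{\alpha_p}(t)f\big)_{\alpha_1,\dots,\alpha_p}\in\h^{\otimes p}\otimes\F.
\]
If $f\in\F_n$ is viewed as an antisymmetric tensor, then
\begin{equation}\label{first}
D_p(t)f=\pm\big(n(n-1)\cdots(n-p+1)\big)^{1/2}(u_t^{\otimes p}\otimes1)f.
\end{equation}
We write $\chi_R^{ij}$ for the indicator of $|x_i-x_j|\leq R$, where $x_i$ is the position of the $i$-th particle.

\begin{df}[Triple traces]
Let $\M$ be the algebra of operators on $\h^{\otimes3}$ generated by translations of the individual particles and by constant matrices in the flavors. Its elements have finite range and commute with $u_t^{\otimes3}$. Let $\Gamma$ be restriction to $x_1=x_2=x_3$. For $M\in\M$ set
\[
B_M(t)=\Gamma MD_3(t).
\]
For each $\mu$, the $\mu$-th component of $B(t)$ is a flavor component of $B_{M_\mu}(t)$, for a product of translations $M_\mu$.
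\end{df}

\begin{df}[Collision operators]
A \emph{collision operator} of range $R$ acts on each $\F_n$ by
\[
K(t)=\U_t^{-1}\Big(\sum_i\Lambda_i+\sum_{i\neq j}\Theta_{ij}\Big)\U_t.
\]
Here $\Lambda$ is a translation invariant operator on $\h$ of range at most $R$, and $\Theta=\chi_R^{12}\Theta\chi_R^{12}$ is an operator on $\h^{\otimes2}$. The subscripts indicate the particles acted on.
\end{df}

\subsection{Statement of main estimates}

\begin{prop}[Linear estimate]\label{linear}
Let $n\geq1$, and let $g:I=[t_0,t_1]\to\F_{\leq n}$ solve $\partial_tg=B(t)^*F+F'$, where $F$ and $F'$ have degree at most $n$. Then
\[
\|g\|_{L^\infty(I)}+n^{-3/2}\|B(t)g(t)\|_{L^2(I)}\lesssim\|g(t_0)\|+n^{3/2}\|F\|_{L^2(I)}+\|F'\|_{L^1(I)}.
\]
The same holds with $B_M$ on the left, with a constant depending on $M$.
\end{prop}

\begin{prop}[Backflow and truncation error]\label{back}
Let $T=\tau\lambda^{-2}$. Every solution $g$ of \eqref{eqn} of norm one, with any finite or infinite cutoff, satisfies
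\begin{equation}\label{apriori}
\|BP_{\leq n}g\|_{L^2(0,T)}\lesssim n^{7/2}\sqrt{1+\tau},\qquad\|B_MP_{\leq n}g\|_{L^2(0,T)}\lesssim_{M,n,\tau}1.
\end{equation}
Moreover, if $f=\U_t^{-1}A_\ell(t)$ and $1\leq\ell\leq\ell'\leq\infty$, then
\begin{equation}\label{trunc}
\sup_{0\leq t\leq T}\|A_{\ell'}(t)-A_\ell(t)\|\lesssim\ell^4\sqrt{\tau(1+\tau)}\,\|f-f^-\|_{L^\infty(0,T)}.
\end{equation}
\end{prop}

In the next two propositions $V$ is homogeneous, $\ell$ and $\tau$ are fixed, and $T=\tau\lambda^{-2}$. We take any sequence $\lambda\to0$ and any data $A=A^\lambda\in\A(n_0)$, and let $f$ be the solution of \eqref{eqn}.

\begin{prop}[Closure]\label{closure}
There is $C_0=C_0(d,m,r)$ such that, for every $\varepsilon>0$, some collision operator $K$ independent of $\lambda$, with $\|\Lambda\|,\|\Theta\|\leq C_0$, satisfies
\begin{equation}\label{close}
\limsup_{\lambda\to0}\big\|\lambda E^*Bf-\lambda^2Kf^-\big\|_{L^1(0,T)}\leq\varepsilon.
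\end{equation}
For the Hubbard model we may also require $\Lambda+\Lambda^*\geq\kappa$, where $\kappa=\kappa(d)>0$.
\end{prop}

\begin{prop}[Absence of close pairs]\label{pairs}
If in addition $A\in\F_1$, then for every $R$,
\[
\sup_{0\leq t\leq T}\|\chi_R^{12}D_2(t)f(t)\|\to0\qquad\text{as }\lambda\to0.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{back} assuming Proposition \ref{linear}]
Let $X_n(I)=\|BP_{\leq n}g\|_{L^2(I)}$. Apply Proposition \ref{linear} to $P_{\leq n}g$, with $F=\lambda EP_{\leq n-2}g^-$ and $F'=-\lambda E^*BP_{\leq n+2}g$. If $\lambda^2|I|=\eta$, this gives
\[
X_n(I)^2\leq C\big(n^3+n^7\eta+n^4\eta\,X_{n+2}(I)^2\big).
\]
Let $I_0$ have length $\lambda^{-2}$. Divide it into $\lceil2Cn^4\rceil$ equal intervals and sum, to obtain
\[
X_n(I_0)^2\leq C'n^7+\tfrac12X_{n+2}(I_0)^2.
\]
We have the trivial bound $X_n(I_0)^2\lesssim n\lambda^{-2}$, so this inequality may be iterated indefinitely. Therefore $X_n(I_0)^2\lesssim\sum_{j\geq0}2^{-j}(n+2j)^7\lesssim n^7$. Summing over $\lceil\tau\rceil$ such intervals gives the first bound in \eqref{apriori}. The second follows from the first and Proposition \ref{linear}.

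For \eqref{trunc}, let $g$ be a solution of norm one with cutoff $\ell'$. Then $\la g(t),\U_t^{-1}A_{\ell'}(t)\ra$ is constant, whereas
\[
\partial_t\la g,f\ra=-\lambda\big\la BP_{\leq\ell+2}g,\,E(f-f^-)\big\ra.
\]
The two inner products agree at time zero. By Cauchy--Schwarz and \eqref{apriori}, their difference at time $t\leq T$ is bounded by the right side of \eqref{trunc}. Since $g(t)$ can be any unit vector, this proves the claim.
\end{proof}

\section{Proof of main estimates}\label{sec3}

\subsection{Dispersive and smoothing estimates}
The next lemma collects what we need about the free flow. It is proved in Section \ref{sec5}. Let $\varpi_x$ be the Fourier multiplier in the variable $x\in\Z^d$ with symbol $|\cos(q_1/2)\cos(q_2/2)|^{1/4}$.

\begin{lem}\label{disp}
The following bounds hold, also for functions with values in a Hilbert space. The constants may depend on the offsets $z,z_i\in\Z^d$.
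\begin{enumerate}
\item[(i)] $\sup_x|G(t,x)|\lesssim\la t\ra^{-2/3}$.
\item[(ii)] Convolution with $\prod_{i=1}^3G(t,\cdot+z_i)$ has norm $\lesssim\la t\ra^{-6/5}$ on $\ell^2(\Z^d)$.
\item[(iii)] For $\phi\in\ell^2(\Z^{2d})$ and any interval $I$,
\[
\int_I\big\|\varpi_x\big[(u_t^{\otimes2}\phi)(x+z_1,x+z_2)\big]\big\|_{\ell^2_x}^2\,dt\lesssim\log(2+|I|)\,\|\phi\|^2.
\]
\item[(iv)] For $\Phi,\Psi\in\ell^2(\Z^{2d})$,
\[
\Big|\sum_{x,y}G(t,y-x+z)\la\Psi(x,y),\Phi(x,y)\ra\Big|\lesssim\la t\ra^{-2/9}\|\varpi_x\Psi\|\,\|\varpi_y\Phi\|.
\]
\item[(v)] On $\h^{\otimes4}$ we have $\|(\Gamma Mu_t^{\otimes3}\otimes1)\chi_R^{ij}\|\lesssim_{M,R}\la t\ra^{-2/3}$ for all $i\neq j$.
\end{enumerate}
\end{lem}

The operator $\Gamma u_t^{\otimes3}\Gamma^*$ is convolution with $G(t,\cdot)^3$, and its norm is integrable by (ii). By the $TT^*$ argument, $\phi\mapsto\Gamma u_t^{\otimes3}\phi$ is bounded into $L^2_t\ell^2_x$. Using \eqref{first}, and then duality, we get for $f$ and $F$ of degree at most $n$ that
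\begin{equation}\label{smooth}
\|B_M(t)f\|_{L^2(\R)}\lesssim n^{3/2}\|M\|\,\|f\|,\qquad\Big\|\int B(s)^*F(s)\,ds\Big\|\lesssim n^{3/2}\|F\|_{L^2}.
\end{equation}
It will be important that the first bound depends on $M$ only through its norm.

By \eqref{car}, normal ordering gives
\begin{equation}\label{wick}
B_M(t)B(s)^*=\sum_{j=0}^3W_j(t,s),
\end{equation}
where $W_j$ collects the terms with $j$ contractions. We use the same notation with $B$ in place of $B_M$.

\begin{lem}\label{overlap}
Let $F$ and $Y$ be $L^2$ functions of time with values in $\ell^2\otimes\F_{\leq n}$. For $S\geq0$ and $j=1,2,3$,
\begin{align*}
\iint|\la Y(t),W_0(t,s)F(s)\ra|\,ds\,dt&\lesssim_Mn^3\|Y\|_{L^2}\|F\|_{L^2},\\
\iint_{|t-s|\geq S}|\la Y(t),W_j(t,s)F(s)\ra|\,ds\,dt&\lesssim_Mn^2\la S\ra^{-1/5}\|Y\|_{L^2}\|F\|_{L^2}.
\end{align*}
\end{lem}

\begin{proof}
The form $\la Y(t),W_j(t,s)F(s)\ra$ is a finite linear combination of terms
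\begin{equation}\label{form}
\sum_{x,y}\prod_{i=1}^jG(t-s,y-x+z_i)\,\big\la a^{[3-j]}(x,s)Y_y(t),\,a^{[3-j]}(y,t)F_x(s)\big\ra.
\end{equation}
Here $a^{[p]}(x,s)$ stands for a product of $p$ annihilators at time $s$, at fixed offsets from $x$.

For $j=0$, \eqref{form} is at most $\|a^{[3]}(\cdot,s)Y(t)\|\,\|a^{[3]}(\cdot,t)F(s)\|$. Apply Cauchy--Schwarz in $(s,t)$. Then use \eqref{smooth} in $s$ for the first factor and in $t$ for the second.

For $j=3$, Lemma \ref{disp}(ii) gives the bound $\la t-s\ra^{-6/5}\|Y(t)\|\|F(s)\|$. For $j=2$, Lemma \ref{disp}(i) gives $n\la t-s\ra^{-4/3}\|Y(t)\|\|F(s)\|$. Young's inequality settles both cases.

For $j=1$, Lemma \ref{disp}(iv) bounds \eqref{form} by
\[
\la t-s\ra^{-2/9}\,\|\varpi_xa^{[2]}(x,s)Y(t)\|\,\|\varpi_ya^{[2]}(y,t)F(s)\|.
\]
Restrict to $\la t-s\ra\sim L$ with $L$ dyadic, and cut $\R$ into intervals of length $L$. For $t\in I$ and $s\in I'$, Cauchy--Schwarz and Lemma \ref{disp}(iii) bound the double integral by
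\[
n^2L^{-2/9}\log(2+L)\,\|Y\|_{L^2(I)}\|F\|_{L^2(I')}.
\]
Only $O(1)$ intervals $I'$ contribute for each $I$. Summing over the intervals and over $L\gtrsim\la S\ra$ gives the result, because $\frac29>\frac15$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Write $g(t)=g(t_0)+\int_{t_0}^t(B^*F+F')\,ds$. The $L^\infty$ bound follows from \eqref{smooth}. In $B_M(t)g(t)$, the contributions of $g(t_0)$ and $F'$ are bounded by \eqref{smooth} and Minkowski's inequality. That of $F$ is bounded by duality and Lemma \ref{overlap} with $S=0$.
\end{proof}

\subsection{Recently created triples}
For the rest of this section we work in the setting of Proposition \ref{closure}. Implicit constants may now depend on $\ell$ and $\tau$, but $C_0$ does not. The symbol $o(1)$ refers to $\lambda\to0$ with all other parameters fixed.

Let $\Pi_R$ be the projection onto configurations in which some three particles lie in a set of diameter at most $R$, and let $\Pi_R(t)=\U_t^{-1}\Pi_R\U_t$. Then $\|\Pi_R(t)f\|^2$ is bounded by a finite sum of terms $\|B_M(t)f\|^2$. So \eqref{apriori} gives
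\begin{equation}\label{rare}
\|\Pi_R(t)f(t)\|_{L^2(0,T)}+\|B(t)f(t)\|_{L^2(0,T)}\lesssim_R1,
\end{equation}
and the corresponding $L^1(0,T)$ norms are $O_R(\lambda^{-1})$.

\begin{lem}\label{recent}
For every $S\geq1$ and $\varepsilon\in(0,1)$ there is a collision operator with $\|\Lambda\|,\|\Theta\|\leq C_0$ such that, for all $t_1\leq T$,
\[
\big\|\lambda E^*Bf-\lambda^2Kf^-\big\|_{L^1(0,t_1)}\lesssim\lambda\|B(t)f(t-S)\|_{L^1(S\leq t\leq t_1)}+\varepsilon+o(1).
\]
The implicit constant is independent of $S$ and $\varepsilon$. For the Hubbard model, $\Lambda+\Lambda^*\geq\kappa$ when $S$ is large and $\varepsilon$ is small.
\end{lem}

\begin{proof}
The interval $[0,S]$ contributes $O(\lambda S)$. Let $t\geq S$. Since $\|\partial_tf\|\lesssim\lambda$, equation \eqref{eqn} gives
\[
f(t)=f(t-S)+\lambda\int_{t-S}^tB(s)^*E(s)\,ds\;f^-(t)+O\Big(\lambda^2S^2+\lambda\int_{t-S}^t\|B(s)f(s)\|\,ds\Big).
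\]
Apply $\lambda E(t)^*B(t)$. The first term is accounted for in the statement, and the error is $O_S(\lambda)$ in $L^1$ by \eqref{rare}. What remains is $\lambda^2\sum_{j=0}^3K_j(t)f^-(t)$, where
\[
K_j(t)=\int_{t-S}^tE(t)^*W_j(t,s)E(s)\,ds=\U_t^{-1}K_j(0)\,\U_t
\]
is a normal ordered $(4-j)$-body operator.

In $K_0$ the factor $B(t)$ can be moved to the far right. Thus $\|K_0f^-\|\lesssim S\|Bf\|$, and this term contributes $o(1)$ by \eqref{rare}.

The integrand of $K_3$ is a sum of $O(1)$ terms
\[
\sum_{x,y}\overline{v_\mu(y)}v_{\mu'}(x)\prod_{i=1}^3G(t-s,y-x+z_i)\,a_\mu(y,t)^*a_{\mu'}(x,s).
\]
By \eqref{stag}, each comes from a translation invariant operator on $\h$. By Lemma \ref{disp}(ii), that operator has norm at most $C\la t-s\ra^{-6/5}$.

The integrand of $K_2$ is a sum of $O(1)$ terms
\[
\sum_{x,y}\overline{v_\mu(y)}v_{\mu'}(x)\prod_{i=1}^2G(t-s,y-x+z_i)\,a(y,t)^*a(x+z,s)^*a(y+z',t)a(x,s),
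\]
with flavors omitted. Each comes from an operator on $\h^{\otimes2}$ which, up to free flows, translations and flavor matrices on either side, is multiplication by the displayed coefficient. Its norm is at most $C\la t-s\ra^{-4/3}$. Integrating in $s$, we find that the one- and two-body operators behind $K_3$ and $K_2$ have norm at most $C_0-1$, where $C_0$ depends only on $(d,m,r)$.

For $|t-s|\leq S$, the function $G(t-s,\cdot)$ decays faster than any power. Hence the kernels of $K_1(0)$, $K_2(0)$ and $K_3(0)$ decay rapidly in the diameter of the set of their arguments. By Schur's test, cutting them off at a large diameter $R=R(S,\varepsilon)$ changes the underlying few-body operators by at most $\varepsilon$ in norm. After this cutoff, $K_3+K_2$ is the required collision operator. The cut-off $K_1(t)$ is bounded and vanishes on the kernel of $\Pi_R(t)$, so it contributes $o(1)$ by \eqref{rare}.

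Finally, consider the Hubbard model. There $i[V,c_{x,1}]=-ic_{x,1}(c_{x,2}^*c_{x,2}-\frac12)$, and likewise for the other flavors. So $L_+$ sends the four flavors at $x$ to the four different triples of flavors at $x$, with coefficients of modulus $\frac12$. Before the cutoff, $\Lambda$ is therefore the scalar Fourier multiplier
\[
\Lambda_S(k)=\frac14\int_0^S\!\!\iint e^{is\Omega_k}\,dk_1dk_2\,ds,\quad\Omega_k=\omega(k_1)+\omega(k_2)+\omega(k+\vec\pi-k_1-k_2)-\omega(k),
\]
where $\vec\pi=(\pi,\dots,\pi)$. By Lemma \ref{disp}(ii) the inner integral is $O(\la s\ra^{-6/5})$, uniformly in $k$. Hence the distribution of $\Omega_k$ has a density $\varrho_k(y)$ that is jointly continuous in $(k,y)$, and $2\re\Lambda_S(k)\to\frac\pi2\varrho_k(0)$ uniformly as $S\to\infty$. Now $\Omega_k$ vanishes whenever $k_1=k$. At such points $\nabla_{k_1}\Omega_k=\nabla\omega(k)-\nabla\omega(\vec\pi-k_2)$, which is nonzero for some $k_2$. So $\Omega_k$ has a regular zero, and $\varrho_k(0)>0$. We take $\kappa=\frac\pi4\min_k\varrho_k(0)$.
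\end{proof}

\subsection{Incoming triples}

\begin{proof}[Proof of Proposition \ref{closure}]
By Lemma \ref{recent} and Cauchy--Schwarz, it suffices to show that
\begin{equation}\label{chaos}
\lim_{S\to\infty}\limsup_{\lambda\to0}\|B(t)f(t-S)\|_{L^2(S,T)}=0.
\end{equation}
For $0\leq\tau_1\leq\tau$ define
\begin{gather*}
Z_M(\tau_1,S)=\Big\|\sup_{0\leq s\leq\min(\tau_1\lambda^{-2},\,t-S)}\|B_M(t)f(s)\|\Big\|_{L^2(S\leq t\leq T)},\\
\zeta(\tau_1)=\sup_{M\in\M,\ \|M\|\leq1}\ \lim_{S\to\infty}\ \limsup_{\lambda\to0}Z_M(\tau_1,S).
\end{gather*}
The limit exists because $Z_M$ decreases in $S$. We will prove that $\zeta(\tau)=0$, which implies \eqref{chaos}.

\medskip
\underline{Step 1: Decomposition.} Let $0\leq\tau_0\leq\tau_1$, $\eta=\tau_1-\tau_0$ and $\|M\|\leq1$. Choose a measurable $s(t)$ attaining the supremum in $Z_M(\tau_1,S)$. By \eqref{eqn} and \eqref{wick}, $B_M(t)f(s(t))=I_1+I_2+I_3-I_4$, where
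\begin{align*}
I_1&=B_M(t)f(0),&I_2&=\lambda\sum_{j=1}^3\int_0^{s(t)}W_j(t,s)E(s)f^-(s)\,ds,\\
I_3&=\lambda\int_0^{s(t)}B(s)^*E(s)B_M(t)f^-(s)\,ds,&I_4&=B_M(t)\int_0^{s(t)}\lambda E(s)^*B(s)f(s)\,ds.
\end{align*}
We estimate these terms in $L^2(S\leq t\leq T)$.

The components of $f(0)$ of degree at least three lie in the range of $\chi_r^{12}$, and $B_M(t)$ kills the others. So Lemma \ref{disp}(v) gives $\|I_1\|\lesssim_MS^{-1/6}$. In particular $\zeta(0)=0$. Since $\lambda\|Ef^-\|_{L^2(0,T)}\lesssim1$, Lemma \ref{overlap} gives $\|I_2\|\lesssim_MS^{-1/5}$.

For $I_3$, apply the second bound in \eqref{smooth} at fixed $t$, and split the integral at $\tau_0\lambda^{-2}$. Different degrees are orthogonal, so $\|B_Mf^-\|\leq\|B_Mf\|$. We get
\[
\|I_3\|\lesssim\widetilde Z_M(S):=Z_M(\tau_0,S)+\sqrt\eta\,Z_M(\tau_1,S).
\]
Also $\|I_4\|\lesssim\|\lambda E^*Bf\|_{L^1}\lesssim1$, by \eqref{smooth} and \eqref{rare}. The constants in these last two bounds do not depend on $M$. For small $\eta$ the term $\sqrt\eta\,Z_M(\tau_1,S)$ can be absorbed, which gives $\zeta(\tau_1)\lesssim1+\zeta(\tau_0)$. After finitely many steps we conclude that $\zeta(\tau)<\infty$.

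\medskip
\underline{Step 2: A better bound for $I_4$.} Apply Lemma \ref{recent} with parameters $(S_1,\varepsilon)$, and let $K$ be the resulting collision operator. By \eqref{smooth} and Cauchy--Schwarz, replacing $\lambda E^*Bf$ by $\lambda^2Kf^-$ changes $I_4$ by
\[
\lesssim\sum_\mu\widetilde Z_{M_\mu}(S_1)+\varepsilon+o(1).
\]
By \eqref{first}, $B_M(t)$ acts on each $\F_n$ as a multiple of $\Gamma Mu_t^{\otimes3}$ on the first three particles. The terms of $K(s)$ are of three kinds.
\begin{itemize}
\item Terms acting only on the other particles commute with $\Gamma Mu_t^{\otimes3}$ and have total norm at most $C_0\ell^2$. They contribute $\lesssim\widetilde Z_M(S)$.
\item The terms $\Lambda_1+\Lambda_2+\Lambda_3$ commute with the free flow. They replace $M$ by $M'=M(\Lambda_1+\Lambda_2+\Lambda_3)$, which lies in $\M$ and has norm at most $3C_0$. They contribute $\lesssim\widetilde Z_{M'}(S)$.
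\item If $\Theta_{ij}$ involves one of the first three particles, its composition with $B_M(t)$ has norm $\lesssim_{M,K}\la t-s\ra^{-2/3}$ by Lemma \ref{disp}(v). Since $t-s\geq S$, Minkowski's inequality bounds its contribution by $C_{M,K}S^{-1/6}$.
\end{itemize}

\underline{Step 3: Conclusion.} Altogether,
\[
Z_M(\tau_1,S)\lesssim\widetilde Z_M(S)+\widetilde Z_{M'}(S)+\sum_\mu\widetilde Z_{M_\mu}(S_1)+\varepsilon+C_{M,K}S^{-1/6}+o(1),
\]
and the implicit constant is independent of $M$, $S$, $S_1$, $\varepsilon$ and $\eta$. Let $\lambda\to0$ and then $S\to\infty$. The first two terms on the right become at most $(1+3C_0)(\zeta(\tau_0)+\sqrt\eta\,\zeta(\tau_1))$, which no longer depends on $K$. Now let $\varepsilon\to0$ and $S_1\to\infty$, and take the supremum over $M$. This yields
\[
\zeta(\tau_1)\lesssim\zeta(\tau_0)+\sqrt\eta\,\zeta(\tau_1).
\]
Since $\zeta$ is finite and $\zeta(0)=0$, finitely many steps of a small fixed length $\eta$ give $\zeta(\tau)=0$.
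\end{proof}

\subsection{Close pairs}

\begin{proof}[Proof of Proposition \ref{pairs}]
Let $Q_R(t)=\chi_R^{12}D_2(t)$. Its norm on $\F_{\leq\ell}$ is at most $\ell$ for every $R$, so
\[
\xi(\tau_1)=\sup_R\ \limsup_{\lambda\to0}\ \sup\big\{\|Q_R(t)f(s)\|:0\leq s\leq\tau_1\lambda^{-2},\ s\leq t\leq T\big\}
\]
is finite. We have $Q_R(t)f(0)=0$. Apply $Q_R(t)$ to the integral form of \eqref{eqn}, and normal order $Q_R(t)B(s)^*$.

The terms with one contraction are of the type \eqref{form}, with one annihilator fewer acting on $F$. By Lemma \ref{disp}(i) they have norm $\lesssim_R\la t-s\ra^{-2/3}$. The terms with two contractions have the form
\[
\sum_{x,y}G(t-s,y-x+z_1)G(t-s,y-x+z_2)\,\la a^{[1]}(x,s)Y_y,F_x\ra.
\]
They obey the same bound, by Cauchy--Schwarz in $(x,y)$ and $\|G(t-s,\cdot)\|_{\ell^2}=1$. So the contracted terms contribute $O_R(\lambda T^{1/3})=o(1)$. By \eqref{smooth}, the uncontracted term contributes $\lesssim\lambda\|Q_R(t)f(s)\|_{L^2_s}$.

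In the merging term we use \eqref{close}, at a cost $\lesssim\varepsilon+o(1)$. If $K$ has range $R'$, then $\chi_R^{12}\Lambda_i=\chi_R^{12}\Lambda_i\chi_{R+R'}^{12}$ and $\Theta=\Theta\chi_{R'}^{12}$. Hence
\[
\|Q_R(t)K(s)f^-(s)\|\lesssim\|Q_{R+R'}(t)f(s)\|+\|Q_{R'}(s)f(s)\|,
\]
with a constant independent of $R$ and $R'$. Split the time integrals at $\tau_0\lambda^{-2}$, let $\lambda\to0$, and then let $\varepsilon\to0$. We obtain $\xi(\tau_1)\lesssim\xi(\tau_0)+\sqrt{\tau_1-\tau_0}\,\xi(\tau_1)$. As $\xi(0)=0$, it follows that $\xi(\tau)=0$.
\end{proof}

\section{Proof of the main theorems}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm2}]
On functions $g:[0,t]\to\F_{\leq\ell}$, use the norm $\|g\|_{L^\infty}+\ell^{-3/2}\|Bg\|_{L^2}$. By Proposition \ref{linear}, the constant function $A$ has norm $\lesssim1$, and the Duhamel operator
\[
\mathcal Ig(s)=\lambda\int_0^s(B^*Eg^--E^*Bg)\,ds'
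\]
has norm at most $\rho=C\ell^2\lambda\sqrt t$. The error never exceeds $2$, so after enlarging the constant in the theorem we may assume that $\rho\leq\frac12$ and $\lambda^2t\leq1$. Then $f=\sum_j\mathcal I^jA$, and $\mathcal I^jA$ has degree at most $n_0+2j$. Only the terms with $j\geq j_0=\lfloor(\ell-n_0)/2\rfloor$ reach degree $\ell-1$. So $\|f-f^-\|_{L^\infty}\lesssim\rho^{j_0}$, and \eqref{trunc} bounds the error by $C\ell^4\lambda\sqrt t\,\rho^{j_0}$.
\end{proof}

For the other results we follow the distribution of the degree. Let
\[
f_n=P_nf,\qquad p_n=\|f_n\|^2,\qquad J_n=2\lambda\re\la f_n,E^*Bf\ra.
\]
Then $J_n=0$ for $n\leq0$ and for $n>\ell-2$, and \eqref{eqn} gives $\dot p_n=J_{n-2}-J_n$. So for any weights $w_n(t)$,
\begin{equation}\label{weights}
\frac d{dt}\sum_nw_np_n=\sum_n\dot w_np_n+\sum_n(w_{n+2}-w_n)J_n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
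It is enough to prove that \eqref{main} eventually holds along any sequence $\lambda\to0$ with data in $\A(n_0)$. Let $K$, of range $R$, be given by Proposition \ref{closure}. On the kernel of $\Pi_{2R}$ each particle has at most one other within distance $R$, so $\sum_{i\neq j}\chi_R^{ij}\leq n+n^2\Pi_{2R}$ on $\F_n$. Since $\Theta=\chi_R^{12}\Theta\chi_R^{12}$, this gives
\[
|\la f_n,K(t)f_n\ra|\leq2C_0np_n+C_0n^2\|\Pi_{2R}(t)f\|^2.
\]
By \eqref{close} and \eqref{rare},
\begin{equation}\label{flux}
J_n\leq4C_0\lambda^2np_n+e_n,\qquad\limsup_{\lambda\to0}\|e_n\|_{L^1(0,T)}\leq2\varepsilon.
\end{equation}
Take $w_n=e^{2\theta(t)n}$ with $\theta(t)=\frac14e^{-16C_0\lambda^2t}$. Then
\[
0\leq w_{n+2}-w_n\leq8\theta w_n,\qquad\dot w_n=-32C_0\lambda^2\theta nw_n,
\]
so the right side of \eqref{weights} is at most $C_\ell\sum_n|e_n|$. As $\varepsilon$ is arbitrary,
\[
\limsup_{\lambda\to0}\ \sup_{0\leq t\leq T}\sum_nw_np_n\leq e^{n_0/2}.
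\]
The function $f-f^-$ has degree at least $\ell-1$, and $e^{1/4}<2$. Hence for small $\lambda$,
\begin{equation}\label{top}
\|f-f^-\|_{L^\infty(0,T)}\leq2\exp\Big(\frac{n_0-\ell e^{-16C_0\tau}}4\Big).
\end{equation}
Inserting this into \eqref{trunc} proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Again take any sequence $\lambda\to0$, with unit vectors $A\in\F_1$, and fix a cutoff $\ell$. By Proposition \ref{pairs}, the two-body part of $\la f_n,Kf_n\ra$ tends to zero uniformly on $[0,T]$. Since $\Lambda+\Lambda^*\geq\kappa$, we get
\[
J_n\geq\kappa\lambda^2np_n-|e_n|\qquad(n\leq\ell-2),
\]
with errors $e_n$ obeying the bound in \eqref{flux}. Take $w_n=e^{-\theta(t)n}$ with $\theta(t)=e^{-\kappa\lambda^2t/2}$. Then
\[
-1\leq w_{n+2}-w_n\leq-\tfrac12\theta w_n,\qquad\dot w_n=\tfrac12\kappa\lambda^2\theta nw_n.
\]
In \eqref{weights}, the terms with $n\leq\ell-2$ add up to at most $\sum_n|e_n|$. Therefore
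\[
\limsup_{\lambda\to0}\sum_nw_n(T)p_n(T)\leq e^{-1}+\kappa\tau\ell\limsup_{\lambda\to0}\|f-f^-\|_{L^\infty(0,T)}^2.
\]
Now let $\ell\to\infty$. By \eqref{top} and Theorem \ref{thm1},
\[
\limsup_{\lambda\to0}\sum_ne^{-\theta(T)n}\|P_nA(T)\|^2\leq e^{-1}.
\]
If $n\leq\frac12e^{\kappa\tau/2}$, it follows that $\|P_{\leq n}A(T)\|^2\leq e^{-1/2}+o(1)<\frac34$. So the distance from $A(T)$ to $\F_{\leq n}$ is at least $\frac12$, and we may take $c=\kappa/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We begin with the cost of computing $A_\ell(t)$. The generator in \eqref{MP} has norm at most $C\ell$, and it enlarges the support by a distance at most $r$. So the Taylor polynomial of $A_\ell(t)$ of order $k=O(\ell t+\log(2/\delta))$ is accurate within $\delta$. It involves at most $(CNk^d)^\ell$ monomials, and it can be evaluated with polynomially many bits of precision. The total cost is $(2Nk)^{O(\ell)}$.

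Part (2) now follows from Theorem \ref{thm2} with $\ell=n_0+2\lceil4p/\varepsilon\rceil$.

For part (1), let $\ell_1=\lceil Ce^{C\tau}(n_0+\log(2/\delta))\rceil$ with $C$ large. By \eqref{top} and \eqref{trunc}, there is $\lambda_0$ such that $\|A_{\ell'}(t)-A_{\ell_1}(t)\|\leq\delta/2$ for $\lambda\leq\lambda_0$, $t\leq T$ and all $\ell_1\leq\ell'\leq\infty$. So every $\ell\geq\ell_1$ works when $\lambda\leq\lambda_0$.

When $\lambda>\lambda_0$ we use the crude bound $|J_n|\leq C\lambda n(p_n+p_{n+2})$. With $w_n=e^{2\theta n}$ and $\theta=\frac14e^{-C'\lambda t}$, the right side of \eqref{weights} is then nonpositive for large $C'$. This gives \eqref{top} for every $\ell$, with $16C_0\tau$ replaced by $C'\tau/\lambda_0$. By \eqref{trunc}, the error tends to zero as $\ell\to\infty$, uniformly in $\lambda\in(\lambda_0,1]$.
\end{proof}

\section{Dispersive estimates}\label{sec5}

We use van der Corput's lemma \cite[Chapter VIII]{Stein}: if $|\varphi^{(j)}|\geq1$ on an interval $I$ for some $j\geq2$, then
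\[
\Big|\int_Ie^{it\varphi}\psi\Big|\lesssim_j|t|^{-1/j}\big(\|\psi\|_{L^\infty(I)}+\|\psi'\|_{L^1(I)}\big).
\]
The function $G$ is a product of $d$ one-dimensional propagators, each bounded by one. We only take decay from the first two factors.

\begin{proof}[Proof of Lemma \ref{disp}]
(i) The second and third derivatives of $\cos k$ have no common zero. So each one-dimensional factor is $O(\la t\ra^{-1/3})$, uniformly in $x$.

\medskip
(ii) The symbol is a product of $d$ integrals, each bounded by one, of the form
\[
\iint\exp\Big(i\sum_{i'=1}^3(2t\cos k_{i'}+z_{i'}k_{i'})\Big)\,dk_1\,dk_2,\qquad k_1+k_2+k_3=P.
\]
It suffices to bound such an integral by $t^{-3/5}$ for $t\geq1$. Fix $q=k_1+k_2\in[-\pi,\pi]$ and integrate in $k_1$. The result is the Bessel function $\mathsf J_{z_1-z_2}(4t\cos\frac q2)$, multiplied by $e^{2it\cos(P-q)}$ and by a smooth factor independent of $t$. Recall that, for $y>0$ and fixed integer $a$,
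\[
|\mathsf J_a(y)|\lesssim y^{-1/2},\qquad\mathsf J_a(y)=\sum_\pm c_\pm y^{-1/2}e^{\pm iy}+O(y^{-3/2}).
\]
The region $\cos\frac q2\leq t^{-1/5}$ contributes $O(t^{-1/2}t^{-1/10})$. On the remaining interval, the error in the expansion contributes $O(t^{-3/2}t^{1/10})$. The main terms have amplitudes whose supremum and total variation are $O(t^{-1/2}t^{1/10})$, and phases
\[
\varphi(q)=\pm4\cos\tfrac q2+2\cos(P-q).
\]
We compute
\[
\varphi''+\varphi^{(4)}=\mp\tfrac34\cos\tfrac q2,\qquad\varphi'''+\varphi^{(5)}=\pm\tfrac38\sin\tfrac q2.
\]
Thus $\max_{2\leq j\leq5}|\varphi^{(j)}|\gtrsim1$, uniformly in $P$ and $q$. Van der Corput's lemma, applied on $O(1)$ subintervals, gains a factor $t^{-1/5}$. The total is $O(t^{-3/5})$.

\medskip
(iii) Let $\mathcal T_t\phi$ be the function inside the norm. Then $\mathcal T_t\mathcal T_s^*$ is the Fourier multiplier
\[
\big|\cos\tfrac{q_1}2\cos\tfrac{q_2}2\big|^{1/2}\prod_{j=1}^d\mathsf J_0\big(4(t-s)\cos\tfrac{q_j}2\big)=O(\la t-s\ra^{-1}).
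\]
The claim follows from the $TT^*$ argument and Schur's test on $I\times I$.

\medskip
(iv) Decompose $\Phi$ according to the dyadic sizes $\rho_j\leq1$ of $|\cos(q_j/2)|$, $j=1,2$, where $q$ is dual to $y$. Decompose $\Psi$ in the same way in the variable dual to $x$, with sizes $\rho_j'$. Between two such pieces, multiplication by $G(t,y-x+z)$ is a tensor product over the $d$ coordinates. The factors with $j>2$ have norm at most one.

For $j\leq2$ we have two bounds on the $j$-th factor. The first is $\la t\ra^{-1/3}$, from the proof of (i). For the second, note that the total momentum is conserved. On each fiber of total momentum, the factor is an integral operator with a kernel of modulus one, acting between sets of measure $O(\rho_j)$ and $O(\rho_j')$. Its norm is therefore $\lesssim(\rho_j\rho_j')^{1/2}$. Together the two bounds give $\la t\ra^{-1/9}(\rho_j\rho_j')^{1/3}$. So the sum in (iv) is
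\[
\lesssim\la t\ra^{-2/9}\sum_{\rho,\rho'}(\rho_1\rho_2\rho_1'\rho_2')^{\frac13-\frac14}\,\|\varpi_x\Psi\|\,\|\varpi_y\Phi\|,
\]
and the dyadic series converges.

\medskip
(v) We may assume that $i=1$, that $j\in\{2,4\}$, and that $M$ is a product of translations. We may also assume that the input $\phi$ is supported on $x_1=x_j+z$ for a single $z$. We drop the fixed offsets from the notation.

If $j=4$, the output at $(y,x_4)$ is $G(t,y-x_4)\,\widetilde\phi(x_4;y,y)$, where $\widetilde\phi$ is $\phi$ evolved freely in the second and third particles. The bound follows from (i).

If $j=2$, the fourth particle plays no role. The output at $y$ is $\sum_xG(t,y-x)^2\,\widetilde\phi(x;y)$, where $\widetilde\phi$ is $\phi$ evolved freely in the third particle. By Cauchy--Schwarz this is at most $\|G(t)\|_{\ell^\infty}\|G(t)\|_{\ell^2}\|\widetilde\phi(\cdot\,;y)\|_{\ell^2}$. Taking the $\ell^2$ norm in $y$ and using (i) completes the proof.
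\end{proof}

\end{document}
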